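\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,xspace}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fG}{\mathcal{G}}
\newcommand{\fI}{\mathcal{I}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fT}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\an}{an}

\title{The Distributed Complexity Landscape Below $\log^* n$\\ on Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

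\begin{document}
\maketitle

\begin{abstract}
Grunau, Rozhoň and Brandt showed that a locally checkable labeling (LCL) problem with \local complexity $o(\log^* n)$ on bounded-degree trees has complexity $O(1)$. On general bounded-degree graphs this is false. We prove two results about the classes in between.
\begin{enumerate}
\item The speedup from $o(\log^* n)$ to $O(1)$ holds on bounded-degree graphs of bounded treewidth, and on each of their subclasses that is closed under connected induced subgraphs. This establishes the lowest gap in a conjecture of Chang for every minor-closed class that excludes a planar graph. The previous speedups started from $o(\log\log^* n)$ for bounded treewidth [Chang, Pettie, FOCS 2017] and from $o((\log^* n)^{1/k})$ for pathwidth $k$ [Chang, ITCS 2024].
\item For treewidth $k$ and maximum degree $\Delta$, a problem that is not solvable in constant time needs $\log^* n/(4\Delta(k+1))-O(1)$ rounds. The dependence on $k$ is optimal.
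\end{enumerate}
The case of planar graphs remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \local model \cite{linial}, the complexity of a graph problem is the distance up to which a node has to inspect the network before it can commit to its output. For \emph{locally checkable labeling} problems (LCLs) \cite{NS}, which live on bounded-degree graphs and whose solutions can be verified within a constant radius, many functions cannot occur as complexities. Such a gap is useful in two ways. It turns any sufficiently fast algorithm into a much faster one, and it turns a weak lower bound into a strong one. Which gaps exist depends on the class of input graphs.

\paragraph*{Below $\log^* n$}
Coloring a path with a constant number of colors takes $\Theta(\log^* n)$ rounds \cite{CV,linial}. We are interested in what lies between this complexity and $O(1)$. On general bounded-degree graphs, Chang and Pettie \cite{CP}, refining a Ramsey argument of Naor and Stockmeyer \cite{NS}, showed that $o(\log\log^* n)$ implies $O(1)$. This is best possible, since there are many complexities between $\Theta(\log\log^* n)$ and $\Theta(\log^* n)$ \cite{BHKLOS}. On trees, Grunau, Rozhoň and Brandt \cite{GRB} showed that the whole range between $\omega(1)$ and $o(\log^* n)$ is empty.

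Chang \cite{chang} conjectured a classification of LCL complexities on every minor-closed class other than the class of all graphs. It predicts that the gap of \cite{GRB} holds on all these classes. He proved a gap up to $o((\log^* n)^{1/k})$ for graphs of pathwidth at most $k$. For treewidth at most $k$, where $k\ge2$ and balls can grow exponentially, we know of no earlier result beyond the general bound $o(\log\log^* n)$.

\subsection{Main Contribution: The Gap on Graphs of Bounded Treewidth}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Let $\fG$ be a class of graphs of bounded treewidth and bounded degree that is closed under taking connected induced subgraphs. Every LCL with deterministic or randomized complexity $o(\log^* n)$ on $\fG$ has deterministic complexity $O(1)$ on $\fG$.
\end{theorem}

The case of trees is the main theorem of \cite{GRB}. Further cases are outerplanar graphs, series-parallel graphs, chordal graphs, and graphs of any fixed pathwidth or treewidth, always with bounded degree. The given algorithm only has to be correct on $\fG$, so the theorem for a class does not follow formally from the theorem for a larger class.

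A minor-closed class has bounded treewidth if and only if it excludes a planar graph \cite{RS5}. Deterministic complexity $o(\log n)$ on a hereditary class of bounded degree implies complexity $O(\log^* n)$ \cite{CKP}, and on graphs of pathwidth at most $k$ the same conclusion follows from $o(n^{1/k})$ \cite{chang}. Combining these results with Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Let $\fG$ consist of the graphs of maximum degree at most $\Delta$ in a minor-closed class that excludes a planar graph. An LCL with deterministic complexity $o(\log n)$ on $\fG$ has complexity $O(1)$ or $\Theta(\log^* n)$. For the class of pathwidth at most $k$, this holds for every LCL with deterministic complexity $o(n^{1/k})$.
\end{corollary}

\paragraph*{Our method, in a nutshell}
The proof for trees uses round elimination \cite{brandt,GRB}. It removes the rounds of a $T$-round algorithm one at a time, at the price of two exponentiations of the number of labels per round. This needs the parts of the graph behind different edges to be independent. A tree decomposition would restore independence, but a constant-time algorithm has no access to one: it cannot even tell a long cycle from a path. We proceed in two steps.
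\begin{enumerate}
\item[(1)] We show that a constant-time algorithm can compute a \emph{skeleton}. This is a map from the input graph to another graph that sends all cycles of length at most a given $L$ to contractible walks. The skeleton graph may have cycles, but its universal cover behaves like a tree decomposition. Its \emph{congestion}, the number of input edges routed over one edge, is at most $\Delta(k+1)$, however large $L$ is. We obtain it by repeatedly cutting the graph along a family of small local cuts that is chosen without breaking symmetry.
\item[(2)] We simulate the given algorithm on the universal cover of the skeleton graph. An input edge may be routed along a walk whose length grows with $T$, so the simulation may take far more than $T$ rounds, too many for ordinary round elimination. However, each tree edge is \emph{used} in only $O(T)$ of these rounds. We give a form of round elimination that pays only for the rounds in which an edge is used.
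\end{enumerate}

\paragraph*{Further related work}
Step (2) follows the outline of \cite{GRB}: pass to a problem solvable in zero rounds and then go back. It supplies identifiers through an ID graph, a device from \cite{BGR,BCGGRV}. Step (1) builds on the theory of structure trees. Generating all small cuts from irreducible ones is an idea of Dicks and Dunwoody \cite{DD}, breaking ties by counting crossings is due to Dunwoody and Krön (see \cite{kron}), and cutting along local cuts resembles Dunwoody's use of tracks \cite{dunwoody}.

Decompositions along local separators were studied by Carmesin \cite{carmesin}, by Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK}, and by Jacobs, Knappe and Kurkofka \cite{JKK}. These works fix one radius of locality, and the theory of \cite{JKK} is guaranteed to apply to separators below a size threshold that depends on the graph. We need parts of bounded size in every graph of bounded treewidth and degree, and we obtain them by letting the radius depend on the size of the cut.

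Two recent results limit other extensions of the theorem for trees. Reznik \cite{reznik} showed that it is undecidable on which side of the gap a given problem lies. Flin, Li and Suomela \cite{FLS} showed that all LCLs of complexity $O(\log^* n)$ can be solved in constant time with quantum communication.

\subsection{The Dependence on the Treewidth}

For treewidth $k$ and maximum degree $\Delta$, our proof shows that a problem of non-constant complexity needs $\log^* n/(4\Delta(k+1))-O(1)$ rounds. The factor $k$ cannot be avoided.

\begin{proposition}\label{prop:tight}
For each $k\ge 2$ there is an LCL that can be solved in $(\log^* n)/k+O(k)$ rounds on all graphs of maximum degree $4$, but not in $O(1)$ rounds on those of treewidth at most $k$.
\end{proposition}

\subsection{What Remains Open}

One would like to have Theorem~\ref{thm:informal} for every minor-closed class other than the class of all graphs. We neither prove nor refute this. The remaining classes are exactly those that contain all planar graphs, and there our method fails at step (1). All cycles of a planar grid are generated by $4$-cycles, so a skeleton would lift to a map from the grid to a tree and would bound its treewidth. For a similar reason we make no progress on the conjecture of \cite{GRB} about unoriented grids.

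\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes the model and contains two lemmas on identifiers. Section~\ref{sec:skeleton} constructs skeletons. Section~\ref{sec:gap} carries out the round elimination and proves Theorem~\ref{thm:informal}. Section~\ref{sec:tight} proves Proposition~\ref{prop:tight}.

\section{Preliminaries}\label{sec:prelim}

We write $B(v,t)$ for the set of vertices at distance at most $t$ from $v$, and we identify a set of vertices with the subgraph it induces. Let $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$. We use one standard property of graphs of treewidth at most $k$ \cite{RS2}: for every set $P$ of vertices, the vertex set has a partition $A\cup S\cup A'$ such that $|S|\le k+1$, no edge joins $A$ to $A'$, and each of $A,A'$ contains at most $2|P|/3$ vertices of $P$.

\subsection{\local Model and LCL Problems}

Every node numbers its incident half-edges by distinct \emph{ports}, and every half-edge carries an input label from a finite set. The \emph{view} of radius $t$ of a node $v$ is the ball $B(v,t)$, together with the ports and inputs of all half-edges at its nodes. A $T$-round algorithm maps the number $n$ of nodes and the view of radius $T$ to an output label for each half-edge at $v$. In a deterministic algorithm the nodes in the view carry unique identifiers from $[n^c]$, for a constant $c\ge1$. In a randomized algorithm they carry independent random strings, and the algorithm may fail with probability at most $1/n$.

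An \emph{LCL} $\Pi$ is given by finite input and output alphabets, a radius $r\ge1$, and a list of allowed output-labeled views of radius $r$. A labeling is a solution if the view of every node is allowed. We write $\Sigma$ for the finite set of possible outputs of one node, and assume $|\Sigma|\ge2$.

From now on we fix $\Pi$, integers $k\ge1$ and $\Delta\ge2$, and a class $\fG$ of graphs of treewidth at most $k$ and maximum degree at most $\Delta$ that is closed under taking connected induced subgraphs. We assume that $\Pi$ has a solution on every instance from $\fG$. We put
\[K=\Delta(k+1).\]
Constants hidden by $O(\cdot)$ depend only on $\Pi$, $k$ and $\Delta$.

\subsection{Identifiers}

The first lemma is the usual derandomization by a union bound (cf.\ \cite{CKP}).

\begin{definition}
A \emph{$(T,N,n)$-rule} maps views of radius $T$ with identifiers from $[N]$ to $\Sigma$, and has the following property. Let $v$ be a node of a connected graph in $\fG$ with at least $n$ nodes. Under every injective assignment of identifiers from $[N]$ to $B(v,T+r)$, the outputs on $B(v,r)$ are allowed.
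\end{definition}

\begin{lemma}\label{lem:rule}
There is a constant $c_\Pi\ge1$ with the following property. Let $b=\Delta^{T+r+2}$ and $n>(c_\Pi Nb)^{\Delta b}$. If a deterministic or randomized $T$-round algorithm solves $\Pi$ on the $n$-node graphs of $\fG$, then a $(T,N,n)$-rule exists.
\end{lemma}
\begin{proof}
The ball $B(v,T+r+1)$ has at most $b\le n$ nodes, so it extends to a connected induced subgraph with exactly $n$ nodes. Hence every view of radius $T+r$ that matters for the rule occurs in an $n$-node graph of $\fG$. A deterministic algorithm is therefore already a rule, because $N\le n$.

For a randomized algorithm, draw independent random strings $\xi_1,\dots,\xi_N$ and let a node with identifier $j$ use $\xi_j$. For suitable $c_\Pi$ there are at most $(c_\Pi Nb)^{\Delta b}<n$ views of radius $T+r$ with distinct identifiers from $[N]$. On each one that matters, the algorithm fails at the center with probability at most $1/n$. So some choice of the strings works for all of them.
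\end{proof}

\begin{lemma}[ID graph]\label{lem:id}
Let $d,q,g\ge2$ and $N_0=(32d^2q^2)^g$. There is a simple graph $\fI$ on $[N_0]$, with half-edges labeled from $[d]$, that has no cycle of length at most $g$ and satisfies the following. For all $i,j\in[d]$ and all sets $S,S'$ of at least $N_0/q$ vertices, there is an edge $uu'$ with $u\in S$ and $u'\in S'$ that is labeled $i$ at $u$ and $j$ at $u'$.
\end{lemma}
\begin{proof}
For each $(i,j)$, draw $16q^2N_0$ independent uniform pairs $(u,u')$ and add them as edges labeled $i$ at $u$ and $j$ at $u'$. For fixed $i,j,S,S'$, at least $16N_0$ of these pairs lie in $S\times S'$ in expectation. By the Chernoff bound, fewer than $8N_0$ do with probability at most $e^{-2N_0}$, and $d^24^{N_0}e^{-2N_0}<1/4$. The expected number of cycles of length at most $g$, counting loops and parallel edges, is at most $\sum_{\ell=1}^g(32d^2q^2)^\ell\le2N_0$. So with positive probability all the counts are at least $8N_0$ and there are fewer than $8N_0$ short cycles. Delete one edge from each of these cycles.
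\end{proof}

\section{Computing Skeletons}\label{sec:skeleton}

A closed walk is \emph{contractible} if it can be reduced to a single vertex by repeatedly deleting an edge that is immediately followed by its reverse.

\begin{definition}[Skeleton]
An \emph{$(L,R)$-skeleton} of a connected graph $G$ consists of a connected multigraph $H$, possibly with loops, a map $\pi\colon V(G)\to V(H)$, and for each edge $uv$ a walk $\pi(uv)$ from $\pi(u)$ to $\pi(v)$, where $\pi(vu)$ is the reverse of $\pi(uv)$. We require:
\begin{enumerate}
\item[(S1)] the walks, one for each edge of $G$, traverse each edge of $H$ at most $K$ times in total;
\item[(S2)] every closed walk of length at most $L$ in $G$ is mapped to a contractible walk;
\item[(S3)] the degrees in $H$, the sizes of the sets $\pi^{-1}(x)$ and the lengths of the walks are at most $R$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:skeleton}
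For every $L\ge2$ there is $R\le2^{2^{L^{O(1)}}}$ such that an $(L,R)$-skeleton of any connected graph $G$ of treewidth at most $k$ and maximum degree at most $\Delta$ can be computed deterministically in $R$ rounds, without knowing the number of nodes.
\end{theorem}

Here computing a skeleton includes choosing ports and edge orientations in $H$. It also means that each vertex of $H$ is simulated by a node of $G$, so that one round in $H$, or between $v$ and $\pi(v)$, takes at most $R$ rounds in $G$.

The construction has $K$ stages, numbered $i=K,\dots,1$. Stage $i$ selects a family of local cuts with $i$ edges (Section~\ref{sec:family}) and cuts the graph open along them (Section~\ref{sec:surgery}). Afterwards every long walk can be separated by a local cut with fewer than $i$ edges. After the last stage all components are small, and we contract them (Section~\ref{sec:iterate}). In this section, all graphs other than $H$ are finite loopless multigraphs of maximum degree at most $K$.

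\subsection{Local Cuts}

Let $X$ be a set of edges. Its \emph{ends} are the endpoints of its edges. We say that $X$ \emph{lies in} a vertex set if all its ends do, and $\diam X$ is the largest distance between two ends. The distance to $X$ is the distance to the nearest end. Sums of edge sets are symmetric differences. For a walk $Q$, let $X(Q)\in\mathbb F_2$ be the parity of the number of steps of $Q$ in $X$.

We call $X$ a \emph{cut of} a connected set $U$ if $U$ has a bipartition such that the edges of $U$ between the two parts are exactly the edges of $X$ inside $U$. The two parts are unique, one of them may be empty, and we call them the \emph{sides} of $X$. A \emph{$\rho$-cut} is a cut of every ball of radius $\rho$. By considering breadth-first search trees one sees that $X$ is a $\rho$-cut if and only if $X(Q)=0$ for all closed walks $Q$ of length at most $2\rho+1$.

The \emph{$\rho$-clusters} of $X$ are the classes of the equivalence relation generated by joining two edges that have endpoints at distance at most $\rho$. A closed walk of length at most $2\rho+1$ uses edges of at most one $\rho$-cluster. Hence the $\rho$-clusters of a $\rho$-cut are $\rho$-cuts. A $\rho$-cluster with at most $K$ edges has diameter at most $K(\rho+1)$.

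Two cuts $X,Y$ of $U$ \emph{cross on $U$} if each side of $X$ meets each side of $Y$. If they cross on a connected subset of $U$, they cross on $U$. The edge boundaries in $U$ of the four intersections are called the \emph{corners}. They are subsets of $X\cup Y$, and we number them so that
\[X=C_1+C_2=C_3+C_4,\qquad Y=C_1+C_3=C_2+C_4\]
on $U$. The pairs $C_1,C_4$ and $C_2,C_3$ are \emph{opposite}. Part (c) of the next lemma is standard \cite{kron}.

\begin{lemma}\label{lem:cross}
Let $X,Y,Z$ be cuts of a connected set $U$, where $X$ and $Y$ are nonempty and lie in $U$.
\begin{enumerate}
\item[(a)] If $X$ and $Y$ cross on $U$ and lie in a connected set $U_0\subseteq U$, they cross on $U_0$.
\item[(b)] If $X$ and $Y$ lie in disjoint connected sets $U_X,U_Y\subseteq U$, they do not cross on $U$.
\item[(c)] Let $X$ and $Y$ cross on $U$. Opposite corners satisfy $|C|+|C'|\le|X|+|Y|$. Neither $X$ nor $Y$ crosses a corner. If $Z$ crosses a corner, it crosses $X$ or $Y$. If $Z$ crosses two opposite corners, it crosses both $X$ and $Y$.
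\end{enumerate}
\end{lemma}
\begin{proof}
(a) A shortest path in $U$ from a vertex to $U_0$ uses no edge of $X\cup Y$. So each of the four intersections meets $U_0$.

(b) One side of $X$ is disjoint from $U_Y$, and one side of $Y$ is disjoint from $U_X$. The intersection of these sides contains no end of $X$ or $Y$. So no edge of $U$ leaves it, and it is empty.

(c) The inequality follows from $C\cup C'\subseteq X\cup Y$ and $C\cap C'\subseteq X\cap Y$. The second statement is immediate. Suppose that $Z$ crosses neither $X$ nor $Y$. Then a side of $Z$ is contained in a side of $X$, and a side of $Z$ is contained in a side of $Y$. It is the same side of $Z$, as otherwise a side of $X$ and a side of $Y$ would cover $U$. This side lies in one of the four intersections, so $Z$ crosses no corner. Finally, if $Z$ crosses two opposite corners, both sides of $Z$ meet two opposite intersections, and hence all sides of $X$ and $Y$.
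\end{proof}

\subsection{Selecting Non-Crossing Cuts}\label{sec:family}

Fix integers $1\le i\le K$ and $D\ge1$, and put
\begin{equation}\label{eq:rho}\rho=20\cdot10^{2K^2}D.\end{equation}
We call an edge set $Y$ \emph{compatible} with a family $\fN$ of $\rho$-cuts if $Y$ is a $2D$-cut and, for every $F\in\fN$ and every end $u$ of $F$, the sets $Y$ and $F$ do not cross on $B(u,2D)$.

\begin{lemma}\label{lem:family}
There is $m(D)=2^{O(D)}$ such that every graph has a family $\fN$ of $\rho$-cuts, each with exactly $i$ edges and diameter at most $D$, with the following properties.
\begin{enumerate}
\item[(a)] Whether $F\in\fN$ is determined by the isomorphism type of the $O(D)$-neighborhood of $F$, with $F$ marked.
\item[(b)] Every member of $\fN$ is compatible with $\fN$.
\item[(c)] Every $\rho$-cut $X$ with $|X|\le i$ is a sum of sets $Y$ that are compatible with $\fN$, have all their ends within distance $m(D)$ of $X$, and satisfy one of the following: $Y\in\fN$; or $|Y|<i$; or $|Y|=i$ and $\diam Y>D$.
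\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fC$ be the family of all $\rho$-cuts with exactly $i$ edges and diameter at most $D$. We pass to a subfamily $\fN_0$ whose members do not cross one another, and then to a subfamily $\fN\subseteq\fN_0$ that can also be uncrossed with smaller cuts.

\medskip\noindent\emph{Step 1: cuts with $i$ edges.}
We say that nonempty $\rho$-cuts $X,Y$ \emph{cross}, with no set mentioned, if $d=\diam(X\cup Y)\le\rho/2$ and they cross on $B(x,d)$ for an end $x$ of $X\cup Y$. By Lemma~\ref{lem:cross}(a), we may replace $B(x,d)$ by any ball of radius at most $\rho$ that contains it. In particular, the choice of $x$ does not matter. If $X$ and $Y$ cross and $x,y$ are ends of $X,Y$, then $B(x,\diam X)$ meets $B(y,\diam Y)$, by Lemma~\ref{lem:cross}(b) applied in $B(x,\rho)$. Hence
\begin{equation}\label{eq:diam}\diam(X\cup Y)\le\diam X+\diam Y.\end{equation}
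Let $\mu(X)=2^{O(D)}$ be the number of members of $\fC$ that cross $X$. The \emph{potential} of $X$ is $p(X)=(|X|,\mu(X))\in\mathbb Z^2$, ordered lexicographically.

\begin{claim}\label{claim:uncross}
Let $X$ be a $\rho$-cut with $\diam X\le\rho/20$ that crosses $F\in\fC$. Then $\diam(X\cup F)\le\rho/10$, and one of $X,F$ is the sum of two $\rho$-cuts that are contained in $X\cup F$ and have smaller potential than itself.
\end{claim}
\begin{proof}
The bound on the diameter follows from \eqref{eq:diam}. Fix an end $x$ of $X$, and take the corners of $X$ and $F$ on $U=B(x,\rho)$.

We first show that every corner $C$ is a $\rho$-cut. Let $Q$ be a closed walk of length at most $2\rho+1$. If $Q$ stays in $U$ or avoids $B(x,\rho/2)$, then $C(Q)=0$. Otherwise $Q$ has a subwalk $Q_1$ that starts and ends in $B(x,\rho/2)$, has no inner vertex there, and leaves $U$. It has length more than $\rho$ and uses no edge of $X\cup F$. The rest $Q_2$ of $Q$ has length at most $\rho$, so it stays in $U$. We have $X(Q_2)=X(Q)=0$ and $F(Q_2)=F(Q)=0$. So the two ends of $Q_2$ lie in the same one of the four intersections, and $C(Q)=C(Q_2)=0$.

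Let $Y$ be $X$, $F$ or a corner. By \eqref{eq:diam}, every member of $\fC$ that crosses $Y$ has an end in $B(x,\rho/4)$. A member with such an end crosses $Y$ if and only if it crosses $Y$ on $U$. So all six values of $\mu$ can be computed on $U$, and Lemma~\ref{lem:cross}(c) gives $\mu(C)+\mu(C')<\mu(X)+\mu(F)$ for opposite corners. The inequality is strict because $F$ crosses $X$ but no corner. Together with the inequality for sizes, we get
\begin{equation}\label{eq:submod}p(C)+p(C')<p(X)+p(F)\qquad\text{for opposite corners }C,C'.\end{equation}

Suppose that the claim fails. Assume $p(X)\le p(F)$; the other case is symmetric. Each of the sums $F=C_1+C_3$ and $F=C_2+C_4$ has a summand of potential at least $p(F)$. By \eqref{eq:submod} these two summands are not opposite, so they are $C_1,C_2$ or $C_3,C_4$. The other two corners sum to $X$, so one of them has potential at least $p(X)$. It is opposite to one of the first two, which contradicts \eqref{eq:submod}.
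\end{proof}

Let $\fN_0$ consist of those $F\in\fC$ that cannot be written as $X_1+X_2$ with $\rho$-cuts $X_1,X_2$ of smaller potential than $F$ and $\diam(F\cup X_1\cup X_2)\le\rho/10$. By Claim~\ref{claim:uncross}, no two members of $\fN_0$ cross.

Now let $X$ be a $\rho$-cut with $|X|\le i$. Suppose that $|X|=i$, that $\diam X\le\rho/20$, and that $X$ belongs to $\fC\setminus\fN_0$ or crosses a member of $\fN_0$. By the definition of $\fN_0$ and Claim~\ref{claim:uncross}, $X$ is then a sum of two $\rho$-cuts of smaller potential within distance $\rho/10$ of $X$. We apply this recursively. The recursion continues only on cuts with $i$ edges, where $\mu$ decreases, so it has depth $2^{O(D)}$. It writes the original cut as a sum of $\rho$-cuts $Y$ with $|Y|\le i$, within distance $2^{O(D)}$ of it, each of one of three types:
\begin{enumerate}
\item[(I)] $Y\in\fN_0$;
\item[(II)] $|Y|=i$, $D<\diam Y\le\rho/20$, and $Y$ crosses no member of $\fN_0$;
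\item[(III)] $|Y|<i$ or $\diam Y>\rho/20$.
\end{enumerate}
Cuts of types (I) and (II) are compatible with $\fN_0$. Indeed, suppose that $Y$ crosses $F\in\fN_0$ on $B(u,2D)$ for an end $u$ of $F$. Then $Y$ has an edge in that ball, so $\diam(Y\cup F)\le\rho/2$. As they also cross on $B(u,\rho)$, they cross, a contradiction.

\medskip\noindent\emph{Step 2: smaller cuts.}
For a vertex $v$ and an integer $t$ with $D\le t\le\rho/200$, let $U=B(v,10t)$, and let $\fN_0(v,t)$ consist of the members of $\fN_0$ with an end in $B(v,8t)$. No two of these cross on $U$. Otherwise, for ends $f,f'$ of the two cuts, the balls $B(f,D)$ and $B(f',D)$ meet by Lemma~\ref{lem:cross}(b). The cuts then cross on the union of these balls by Lemma~\ref{lem:cross}(a), hence on $B(f,\rho)$, and so they cross.

Call $Y$ \emph{$(v,t)$-good} if $|Y|<i$, $Y$ lies in $B(v,3t)$, $Y$ is a cut of $U$, and every member of $\fN_0(v,t)$ that crosses $Y$ on $U$ lies in $B(v,3t)$.

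\emph{Every cut $Y$ of type (III) is a disjoint union of good sets.} There are fewer than $2K^2$ pairs of ends of $Y$. So there is $t=10^jD$ with $0\le j<2K^2$ such that no two ends have distance in $(t,10t]$. The $t$-clusters of $Y$ then have diameter at most $t$ and mutual distance more than $10t$. Each has fewer than $i$ edges, because there are at least two clusters if $\diam Y>\rho/20$. Let $Y_0$ be a cluster and $v$ one of its ends. Then $Y_0$ is the restriction of $Y$ to $U=B(v,10t)$, so it is a cut of $U$. If $F\in\fN_0(v,t)$ crosses $Y_0$ on $U$ and $f$ is an end of $F$, then $B(f,D)$ meets $B(v,t)$ by Lemma~\ref{lem:cross}(b). So $F$ lies in $B(v,3t)$, and $Y_0$ is $(v,t)$-good.

Obtain $\fN$ from $\fN_0$ by deleting every member that is a sum of two $(v,t)$-good sets for some $v$ and $t$. Properties (a) and (b) are now clear.

\emph{Every $(v,t)$-good set $Y$ is a sum of $(v,t)$-good sets that are compatible with $\fN$.} We use induction on the number of members of $\fN_0(v,t)$ that cross $Y$ on $U$. Suppose that some $F\in\fN\cap\fN_0(v,t)$ crosses $Y$ on $U$. Since $|Y|+|F|<2i$, each pair of opposite corners contains a corner with fewer than $i$ edges. Choose one such corner from each pair. Both lie in $B(v,3t)$. By Lemma~\ref{lem:cross}(c), a member of $\fN_0(v,t)$ that crosses one of them crosses $Y$ and differs from $F$. So both corners are $(v,t)$-good, and each is crossed by fewer members than $Y$. They sum to $Y$ or to $F$, and the latter is excluded by $F\in\fN$. So induction applies.

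If there is no such $F$, then $Y$ is compatible with $\fN$. To see this, note that every ball $B(u,2D)$ containing an edge of $Y$ has $u\in B(v,5t)$ and is contained in $U$.

To prove (c), take the sum from Step 1. Replace the summands of type (III) and those in $\fN_0\setminus\fN$ by sums of good sets, and then by sums of compatible good sets. This moves ends by a distance of $O(D)$.
\end{proof}

\subsection{Cutting the Graph Open}\label{sec:surgery}

Let $\lambda=2K(L+1)$, assume $D\ge\lambda$, and let $\fN$ be the family that Lemma~\ref{lem:family} gives for a graph $G$. Each $F\in\fN$ splits its ends into two classes, according to its sides on $B(u,2D)$ for an end $u$. This split does not depend on $u$, because the ball contains $B(u',D)$ for every other end $u'$. We use it to identify the sides of $F$ on different balls.

For every $F\in\fN$ and every $L$-cluster $C$ of $F$, create two new vertices, called \emph{hubs}, one for each side of $F$. Join them by an edge, called a \emph{link} of $F$.

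Let $e=uv$ be an edge of $G$, and let $F_1,\dots,F_s$ be the members of $\fN$ that contain $e$. Let $A_j$ be the side of $F_j$ on $B(u,2D)$ that contains $u$. These sides are distinct, do not cross, and all miss $v$. So we may assume $A_1\subsetneq\dots\subsetneq A_s$. Starting from $v$ gives the reverse order, as one sees by restricting both balls to $B(u,D)$. Replace $e$ by the path
\begin{equation}\label{eq:path}u,\ z_1^-,z_1^+,\ z_2^-,z_2^+,\ \dots,\ z_s^-,z_s^+,\ v,\end{equation}
where $z_j^-$ and $z_j^+$ are the hubs of the cluster of $F_j$ containing $e$, for the side of $u$ and the side of $v$ respectively. The edges $z_j^-z_j^+$ are the links, which are shared between such paths. The other $s+1$ edges are private to $e$, and we call them its \emph{pieces}. Let $G^+$ be the resulting graph, and let $G'$ be $G^+$ without the links. The maximum degree of $G'$ is at most $K$.

We map $G^+$ back to $G$ as follows. Put $\an(v)=v$ for $v\in V(G)$. For the two hubs of a cluster $C$, let the \emph{anchor} $\an(z)$ be the same arbitrarily chosen end of $C$. At most $2^{O(D)}$ vertices have the same anchor. Map each link to a trivial walk, and each piece $zz'$ of $e=uv$ to a shortest path from $\an(z)$ to $\an(z')$. Both anchors are within distance $\lambda/2$ of $u$ and of $v$, so this path has length at most $\lambda$ and lies in $B(u,\lambda)$. In this way every walk $Q$ in $G^+$ is mapped to a walk $\an(Q)$ in $G$.

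\begin{lemma}\label{lem:transfer}
Let $Y$ be compatible with $\fN$, and let $|Y|\le i$. There are a set $Y^+\subseteq E(G^+)$ and a function $\sigma\colon V(G^+)\to\mathbb F_2$ such that every walk $Q$ from $z$ to $z'$ in $G^+$ satisfies
\begin{equation}\label{eq:transfer}Y^+(Q)=\sigma(z)+Y(\an(Q))+\sigma(z').\end{equation}
We have $\sigma(z)=0$ if $\an(z)$ has distance more than $D$ from $Y$. If $Y\in\fN$, then $Y^+$ is the set of links of $Y$. Otherwise $Y^+$ consists of one piece of each edge of $Y$.
\end{lemma}
\begin{proof}
We assign each hub $z$ of a cut $F$ to a side of $Y$ on $B(\an(z),D)$. If $Y=F$, we take the side for which $z$ was created. If $Y\ne F$, then $Y$ and $F$ differ on this ball, because $F$ lies in it and $|Y|\le|F|$. As they do not cross, exactly one side of $Y$ meets both sides of $F$, and we take that side. For every end $u$ of $F$, the same rule applied on the larger ball $B(u,2D)$ selects the same side. Let $\sigma(z)=1$ if $z$ and $\an(z)$ are on different sides of $Y$, and let $\sigma=0$ at all other vertices.

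Consider the path \eqref{eq:path}, and let $A$ be the side of $Y$ on $B(u,2D)$ that contains $u$. If $e\notin Y$, then $A$ contains $u$ and $v$, so all vertices of the path are on the side $A$. If $e\in Y$, then $A$ is comparable with every $A_j$. Both hubs of $F_j$ are on the side $A$ if $A_j\subsetneq A$, and both are on the other side if $A\subsetneq A_j$. If $A=A_j$, then $Y=F_j$. So the side changes exactly once along the path. It changes on the link of $Y$ if $Y\in\fN$, and on a piece otherwise.

Let $Y^+$ be the set of edges on which the side changes. Equation \eqref{eq:transfer} holds for each edge of the path, because its image lies in $B(u,2D)$, and $Y$ is a cut of this ball. Summing along $Q$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:bridge}
Let $Z_0$ be a connected subgraph of $G$ with at most $L$ edges, and let $Z\subseteq G^+$ be the union of the paths that replace its edges. Then every link in $Z$ is a bridge of $Z$. After the links are deleted, each component of $Z$ has at most $L$ edges.
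\end{lemma}
\begin{proof}
The edges of $Z_0$ meet at most one $L$-cluster of each $F\in\fN$, so $Z$ contains at most one link of $F$. The image of $Z$ in $G$ lies in a ball of radius $L+\lambda\le2D$. By \eqref{eq:transfer} with $Y=F$, every closed walk in $Z$ uses that link an even number of times, so it is a bridge. Two pieces of the same edge are separated on the path \eqref{eq:path} by a link. Hence each component contains at most one piece of each edge of $Z_0$.
\end{proof}

\subsection{Iterating the Construction}\label{sec:iterate}

\begin{definition}
A graph is \emph{$(i,\rho,M,s)$-separable} if every walk that visits at least $s$ distinct vertices has a subwalk $Q$ for which there is a $\rho$-cut $X$ with $|X|\le i$ and $X(Q)=1$, such that both ends of $Q$ have distance more than $M$ from $X$.
\end{definition}

\begin{lemma}\label{lem:start}
For all $\rho$ and $M\ge1$, graphs of treewidth at most $k$ and maximum degree at most $\Delta$ are $(K,\rho,M,s)$-separable for some $s=2^{O(M)}$.
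\end{lemma}
\begin{proof}
Let $P$ be the vertex set of the walk, and take the partition $A\cup S\cup A'$ from Section~\ref{sec:prelim}. The edge boundary $X$ of $A$ has at most $\Delta|S|\le K$ edges, and it is a $\rho$-cut for every $\rho$. Both $A$ and its complement contain at least $|P|/3-k-1$ vertices of $P$, while only $2^{O(M)}$ vertices are within distance $M$ of $X$. So each of the two sets contains a vertex of $P$ at distance more than $M$ from $X$. Take a subwalk between these two vertices.
\end{proof}

\begin{lemma}\label{lem:step}
Given $\rho',M'\ge1$, put $D=2\lambda K(\rho'+1)$, define $\rho$ by \eqref{eq:rho}, and put $M=m(D)+D+\lambda(M'+2)$. If $G$ is $(i,\rho,M,s)$-separable, then $G'$ is $(i-1,\rho',M',s')$-separable for some $s'=2^{O(D)}s$.
\end{lemma}
\begin{proof}
If a walk in $G'$ visits $s'$ distinct vertices, its image in $G$ visits at least $s$. Take a subwalk of the image and a cut $X$ as in the definition. Extending this subwalk by at most $\lambda$ steps at each end, we may assume that it is $\an(Q)$ for a subwalk $Q$ of the given walk. The added steps avoid $X$, so $X(\an(Q))=1$.

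Write $X$ as a sum as in Lemma~\ref{lem:family}(c). Some summand $Y$ has $Y(\an(Q))=1$. The ends of $\an(Q)$ have distance more than $D+\lambda(M'+1)$ from $Y$, so \eqref{eq:transfer} gives $Y^+(Q)=1$. As $Q$ uses no links, $Y\notin\fN$. Therefore $Y^+\subseteq E(G')$ and $|Y^+|=|Y|$.

A closed walk of length at most $2\rho'+1$ in $G'$ is mapped to a closed walk of length at most $2D$. Since $Y$ is a $2D$-cut, \eqref{eq:transfer} shows that $Y^+$ is a $\rho'$-cut of $G'$. One of its $\rho'$-clusters $Z$ is a $\rho'$-cut with $Z(Q)=1$. If $|Z|=i$, then $|Y|=i$ and $Z=Y^+$, so $\diam Y\le\lambda K(\rho'+1)+\lambda\le D$. This contradicts Lemma~\ref{lem:family}(c), so $|Z|<i$.

Finally, if a vertex is within distance $M'$ of $Z$ in $G'$, its anchor is within distance $\lambda(M'+1)$ of $Y$. So the ends of $Q$ have distance more than $M'$ from $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
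Let $\rho_0=M_0=1$. For $i=1,\dots,K$, obtain $D_i,\rho_i,M_i$ from $\rho_{i-1},M_{i-1}$ as in Lemma~\ref{lem:step}. Then $D_i=L^{O(1)}$ and $M_i\le2^{L^{O(1)}}$. Put $G_K=G$, and let $G_{i-1}=G_i'$, constructed with the parameters $i$ and $D_i$. By Lemmas~\ref{lem:start} and~\ref{lem:step}, each $G_i$ is $(i,\rho_i,M_i,s_i)$-separable with $s_i\le2^{2^{L^{O(1)}}}$. The empty set has $\emptyset(Q)=0$ for all $Q$, so every component of $G_0$ has fewer than $s_0$ vertices.

The vertices of $H$ are the components of $G_0$, and its edges are the links created in all stages. Let $\pi(v)$ be the component containing $v$. To map a walk in $G_i$ to $H$, replace its edges by the paths \eqref{eq:path}, keep the links, and treat the pieces recursively. Edges of $G_0$ are mapped to trivial walks. This defines $\pi(uv)$.

(S1) Each edge of $G_i$ arises from exactly one edge of $G$, and occurs once in its replacement. So the link of a cluster $C$ is traversed $|C|\le K$ times in total.

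(S2) We show by induction on $i$ that a closed walk in $G_i$ with at most $L$ distinct edges is mapped to a contractible walk. This is trivial for $i=0$. For $i\ge1$, consider the corresponding closed walk in the graph $Z\subseteq G_i^+$ of Lemma~\ref{lem:bridge}. All links are bridges of $Z$. So if the walk uses a link, it contains a link, followed by a closed walk without links, followed by the first link in reverse. The middle part has at most $L$ distinct edges, so its image is contractible by induction, and we may delete all three parts. We repeat this until no link is left, and then apply the induction hypothesis once more.

(S3) Each vertex of $G_0$ is incident to at most one link, so degrees and fibers are at most $s_0$. In stage $i$ each edge belongs to $2^{O(D_i)}$ selected cuts, which bounds the lengths of the walks.

It remains to compute all this. By Lemma~\ref{lem:family}(a), stage $i$ takes $O(D_i)$ rounds in $G_i$. Each hub is simulated by its anchor, so one round in $G_{i-1}$ takes at most $\lambda$ rounds in $G_i$. Hubs and pieces receive unique names built from the names of the vertices and edges that define them, starting from the identifiers in $G$. These names are used to choose anchors, one simulating vertex for each component of $G_0$, ports and orientations. The components have fewer than $s_0$ vertices, so the total time is at most $2^{2^{L^{O(1)}}}$.
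\end{proof}

\section{The \local Model Gap}\label{sec:gap}

Fix $T\ge0$, let $L=2(T+r)+1$, and take $R\ge2$ from Theorem~\ref{thm:skeleton}. Define
\[a=2K(T+r),\qquad c_0=|\Sigma|^{2K\Delta^r},\qquad c_{j+1}=2^{c_j},\qquad q=(c_{2a+2})^R.\]
Let $\fI$ be the graph of Lemma~\ref{lem:id} for $d=R$, this $q$, and $g=2R(T+r)$. It has $N_0$ vertices, and we put $N=RN_0$.

\begin{proposition}\label{prop:elim}
If a $(T,N,n)$-rule exists for some $n$, then $\Pi$ can be solved deterministically in constant time on $\fG$.
\end{proposition}

Components with fewer than $n$ nodes are solved by brute force in $n$ rounds. So let $G\in\fG$ be connected with at least $n$ nodes, and let $\fA$ be the rule. We first compute an $(L,R)$-skeleton $(H,\pi)$. Within each fiber of $\pi$ we give the nodes distinct \emph{ranks} in $[R]$, using their identifiers. The real identifiers are not used after this point.

\subsection{A Sparse Simulation on a Tree}

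Let $\fT$ be the universal cover of $H$. It is a tree, and it inherits ports and edge orientations. We define a graph $\hat G$ whose vertices are the pairs $(v,x)$ such that $x\in V(\fT)$ lies over $\pi(v)$. For each edge $uv$, we join $(u,x)$ to $(v,y)$ if the lift of $\pi(uv)$ that starts at $x$ ends at $y$. Then $\hat G$ covers $G$, and inherits ports, inputs and ranks. By (S2), the covering map is an isomorphism on every ball of radius $T+r$. We write $\pi$ also for the lifted map from $\hat G$ to $\fT$. It satisfies (S1) and (S3).

A \emph{valid assignment} on a subtree of $\fT$ maps its vertices to $\fI$, so that each edge with ports $i,j$ is sent to an edge with the labels $i,j$ at the corresponding ends. Validity is checked edge by edge. A path in the subtree is sent to a walk that never uses an edge twice in a row, since the ports at a vertex are distinct. By the girth of $\fI$, distinct vertices at distance at most $g$ receive distinct values.

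Given a valid assignment $\alpha$, we give a node $u$ of $\hat G$ the identifier $(\alpha(\pi(u)),\operatorname{rank}(u))$, viewed as an element of $[N]$. If $\alpha$ is defined on $\pi(B(v,T+r))$, these identifiers are distinct on $B(v,T+r)$. So the outputs of $\fA$ on $B(v,r)$ are allowed.

For $x\in V(\fT)$, let $S_x$ be the set of nodes $u$ of $\hat G$ such that $x$ lies on the image of some walk of length at most $r$ starting at $u$. For fixed $u$, the vertices $x$ with $u\in S_x$ form a subtree. Also $B(v,r)\subseteq S_{\pi(v)}$. For an edge $h=xy$ put $S_h=S_x\cap S_y$. Every $u\in S_h$ is within distance $r-1$ of one of the at most $K$ edges routed over $h$, so $|S_h|\le2K\Delta^r$.

We now define a schedule with rounds $0,1,\dots,m$, where $m=R(T+r)$. In round $0$ every edge of $\fT$ is \emph{active}. For $0\le s<T+r$ and $1\le j\le R$, an edge is active in round $sR+j$ if it is the $j$-th edge of $\pi(uv)$ for some ordered pair $(u,v)$ of adjacent nodes. By (S1), \emph{each edge is active in at most $a$ rounds besides round $0$}. The vertices that $x$ has heard from after round $t$ form the subtree $W_t(x)$ given by
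\[W_{-1}(x)=\{x\},\qquad W_t(x)=W_{t-1}(x)\cup\bigcup_{xy\text{ active in round }t}W_{t-1}(y).\]
Each block of $R$ rounds carries information along the whole image of every edge of $\hat G$. Hence $\pi(B(u,T))\subseteq W_m(x)$ for all $u\in S_x$. A valid assignment on $W_m(x)$ therefore determines outputs of $\fA$ on $S_x$, and these are allowed on $B(v,r)$ for every $v\in\pi^{-1}(x)$.

We will let every $x$ choose \emph{its own} valid assignment $\alpha_x$ on $W_m(x)$, such that
\begin{equation}\label{eq:goal}\text{for every edge $h=xy$, the assignments $\alpha_x$ and $\alpha_y$ give the same outputs on $S_h$.}\end{equation}
Then all $x$ with $u\in S_x$ agree on the output of $u$, and these outputs form a solution on $\hat G$.

\subsection{From Outputs to Types}

Fix an edge $h=xy$ of $\fT$. Let $0=t_0<t_1<\dots<t_b$ be the rounds in which it is active, so $b\le a$, and put $t_{b+1}=m+1$. For $0\le j\le b+1$, let $X_j$ be the part of $W_{t_j-1}(x)$ on the side of $h$ that contains $x$. Define $Y_j$ in the same way for $y$, and put $X_{-1}=Y_{-1}=\emptyset$. Thus $X_0=\{x\}$ and $Y_0=\{y\}$. Information passes between the two sides only over $h$, so
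\begin{equation}\label{eq:views}W_{t_j-1}(x)=X_j\cup Y_{j-1}\qquad\text{and}\qquad W_{t_j-1}(y)=X_{j-1}\cup Y_j.\end{equation}

We define \emph{types} $f_j(\alpha)$, for valid $\alpha$ on $X_j\cup Y_{j-1}$, and $F_j(\alpha)$, for valid $\alpha$ on $X_j\cup Y_j$. Let $f_{b+1}(\alpha)$ be the labeling of $S_h$ that $\fA$ outputs under $\alpha$. For $j=b,\dots,0$ let
\begin{align*}
F_j(\alpha)&=\{f_{j+1}(\beta):\beta\text{ is a valid extension of }\alpha\text{ to }X_{j+1}\cup Y_j\},\\
f_j(\alpha)&=\{F_j(\beta):\beta\text{ is a valid extension of }\alpha\text{ to }X_j\cup Y_j\}.
\end{align*}
Define $f'_j$ and $F'_j$ in the same way, with the roles of $x$ and $y$ exchanged. When we apply a type to an assignment with a larger domain, we restrict the assignment first. Each line above takes one power set, so $f_0$ has at most $c_{2a+2}$ possible values. This bound does not depend on the length $m$ of the schedule.

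Values of $f_{b+1}$ and $f'_{b+1}$ \emph{match} if they are equal. Values of $F_j$ and $F'_j$ match if \emph{every} element of the first matches \emph{every} element of the second. For $j\le b$, values of $f_j$ and $f'_j$ match if \emph{some} element of the first matches \emph{some} element of the second.

\begin{lemma}\label{lem:down}
For $0\le j\le b+1$ and every valid $\alpha$ on $X_j\cup Y_j$, the types $f_j(\alpha)$ and $f'_j(\alpha)$ match.
\end{lemma}
\begin{proof}
For $j=b+1$, both are the output of $\fA$ on $S_h$ under $\alpha$. Let $j\le b$, and assume the statement for $j+1$. Take valid extensions of $\alpha$ to $X_{j+1}\cup Y_j$ and to $X_j\cup Y_{j+1}$. They extend $\alpha$ on different sides of $h$, so their union $\beta$ is valid on $X_{j+1}\cup Y_{j+1}$. By assumption $f_{j+1}(\beta)$ and $f'_{j+1}(\beta)$ match. As the two extensions were arbitrary, $F_j(\alpha)$ and $F'_j(\alpha)$ match. These are elements of $f_j(\alpha)$ and $f'_j(\alpha)$, respectively.
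\end{proof}

\subsection{From Types to Outputs}

\begin{proof}[Proof of Proposition~\ref{prop:elim}]
The vertices of $\fT$ build their assignments round by round. After round $t$, the assignment $\alpha_x$ is valid on $W_t(x)$. We maintain the following invariant for every edge $h=xy$, in the notation of the previous subsection:
\begin{center}
for $0\le j\le b+1$, after round $t_j-1$ the types $f_j(\alpha_x)$ and $f'_j(\alpha_y)$ match.
\end{center}

\emph{Before round $0$.} Each $x$ classifies its $N_0$ possible values by the tuple of its types $f_0$ at all incident edges. There are at most $q$ classes, and $x$ takes $\alpha_x(x)$ from a largest one. Let $h=xy$ be an edge. The classes chosen by $x$ and $y$ have at least $N_0/q$ elements each. By Lemma~\ref{lem:id}, some valid assignment on $\{x,y\}$ takes its values from these two classes. Its types are $f_0(\alpha_x)$ and $f'_0(\alpha_y)$, and they match by Lemma~\ref{lem:down}.

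\emph{Round $t$.} Suppose that $h=xy$ is active, say $t=t_j$. The vertices $x$ and $y$ exchange $f_j(\alpha_x)$ and $f'_j(\alpha_y)$. By the invariant there is a matching pair $F\in f_j(\alpha_x)$, $F'\in f'_j(\alpha_y)$, and they agree on one using the orientation of $h$. By the definition of $f_j$, the vertex $x$ can extend $\alpha_x$ validly to $X_j\cup Y_j$ so that $F_j(\alpha_x)=F$. Likewise, $y$ extends $\alpha_y$ so that $F'_j(\alpha_y)=F'$. The extensions that $x$ makes for different active edges lie in different branches at $x$. Together they therefore form a valid assignment on $W_t(x)$.

By \eqref{eq:views}, after round $t_{j+1}-1$ the assignment $\alpha_x$ is a valid extension to $X_{j+1}\cup Y_j$ of the one just chosen on $X_j\cup Y_j$. Hence $f_{j+1}(\alpha_x)\in F$, and similarly $f'_{j+1}(\alpha_y)\in F'$. Since $F$ and $F'$ match, the invariant holds for $j+1$.

For $j=b+1$ the invariant is \eqref{eq:goal}, so we obtain a solution on $\hat G$. We make every choice by a fixed tie-breaking rule that refers only to ports, orientations, ranks and the order of $[N_0]$. The deck transformations of $\fT$ preserve these data and the inputs, so all lifts of a node of $G$ receive the same output. This defines a labeling of $G$. It is a solution, because the covering map preserves views of radius $r$. The output of a node depends only on the parts of $G$ and of the skeleton within a distance bounded in terms of $T$. So it can be computed in constant time.
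\end{proof}

\subsection{Proving the Gap}

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
Let $\fG$ be a class of graphs of treewidth at most $k\ge1$ and maximum degree at most $\Delta\ge2$ that is closed under taking connected induced subgraphs. Let $\Pi$ be an LCL that is solvable on $\fG$. There is a constant $C$, depending only on $\Pi$, $k$ and $\Delta$, such that the following holds. If for a single value of $n$ some deterministic or randomized algorithm solves $\Pi$ on the $n$-node graphs of $\fG$ in
\[T\le\frac{\log^* n}{4\Delta(k+1)}-C\]
rounds, then $\Pi$ can be solved deterministically in $O(1)$ rounds on $\fG$. In particular, this conclusion holds whenever $\Pi$ has complexity $o(\log^* n)$ on $\fG$.
\end{theorem}
\begin{proof}
Choose the parameters for this $T$ as at the start of the section. We have $c_{2a+2}\le\tow(4KT+O(1))$ and $R\le\tow(T+O(1))$. The numbers $q$, $N_0$, $N$ and the threshold $(c_\Pi Nb)^{\Delta b}$ of Lemma~\ref{lem:rule} arise from these, from $T$ and from constants by a fixed number of sums, products and powers. So all of them are at most $\tow(4KT+O(1))$. The hypothesis says that $\log^* n\ge4KT+4KC$, so $n$ exceeds the threshold if $C$ is large enough. Lemma~\ref{lem:rule} gives a $(T,N,n)$-rule, and Proposition~\ref{prop:elim} gives the constant-time algorithm.
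\end{proof}

\section{The Dependence on the Treewidth}\label{sec:tight}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
The input labels are \emph{step}, \emph{jump} and \emph{none}. If a node $v$ has exactly one half-edge labeled step, let $s(v)$ be the neighbor it leads to. Define $j(v)$ in the same way for jump. Call $v$ \emph{regular} if $s^k(v)$ and $j(v)$ are both defined and are equal. The task is to color the nodes with six colors so that $v$ and $s(v)$ differ whenever both are regular. This is an LCL.

The algorithm of Cole and Vishkin \cite{CV} computes the color of $v$ from the identifiers of $v,s(v),\dots,s^\ell(v)$, where $\ell=\log^* n+O(1)$ and the sequence is cut off at the first node that is not regular. Using jumps, $v$ reaches all these nodes within distance $\ell/k+k$. Testing regularity takes $O(k)$ further rounds. This proves the upper bound.

Now take the graph on $[n]$ with steps from $v$ to $v+1$ and jumps from $v$ to $v+k$. It has maximum degree at most $4$. The bags $\{v,\dots,v+k\}$ show that its treewidth is at most $k$. All but the last $k$ nodes are regular. One round on this graph can be simulated in $k$ rounds on the path $1,\dots,n$. A constant-time algorithm would therefore color directed paths with a constant number of colors in constant time, which is impossible \cite{linial}.
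\end{proof}

\end{document}
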